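\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}
\title[Uniformization with polynomial distortion]{Quasisymmetric uniformization of compact surfaces with polynomial distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
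\subjclass[2020]{Primary 30L10; Secondary 30C62, 30C65}

\begin{abstract}
  An Ahlfors $2$-regular, linearly locally contractible compact surface is known to be quasisymmetric to a surface of constant curvature. We show that this can be achieved with H\"older exponents that are universal and a multiplicative constant that is polynomial in the data. Polynomial growth is necessary, and the conformal uniformization satisfies neither bound.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The uniformization theorem maps every compact Riemannian surface conformally onto a surface of constant curvature. This map preserves infinitesimal shapes, but it may treat shapes of definite size very badly: a long tube is compressed by a factor exponential in its length. The aim of this paper is to show that much better control is available if conformality is given up, even when the surface is not smooth.

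Distortion of shape is measured by quasisymmetry. Given a homeomorphism $\eta$ of $[0,\infty)$, a homeomorphism $f\colon (X,d)\to(X',d')$ is \emph{$\eta$-quasisymmetric} if
\[
  \frac{d'(f(x),f(y))}{d'(f(x),f(z))}\le \eta\left(\frac{d(x,y)}{d(x,z)}\right)
\]
for all distinct $x,y,z\in X$. A \emph{compact metric surface} will mean a metric space homeomorphic to a compact connected $2$-manifold without boundary, orientable or not. It is \emph{Ahlfors $2$-regular} with constant $K\ge 1$ if
\[
  r^2/K\le \mathcal H^2(B(x,r))\le Kr^2\qquad (x\in X,\ 0<r<2\diam X),
\]
and \emph{linearly locally contractible} with constant $\Lambda\ge1$ if $B(x,r)$ is contractible in $B(x,\Lambda r)$ whenever $0<r<(\diam X)/\Lambda$. The constants $K$ and $\Lambda$ are the \emph{data} of $X$.

The following theorem is due to Bonk and Kleiner \cite{BK} for the sphere, to Geyer and Wildrick \cite{GW} for orientable surfaces, and to Ikonen \cite{Iko} in general. The inequality for the conformal modulus of path families is part of Ikonen's version.

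\begin{theorem}[Bonk--Kleiner, Geyer--Wildrick, Ikonen]\label{thm:known}
  Let $X$ be an Ahlfors $2$-regular, linearly locally contractible compact metric surface. There are a surface $Y_0$ of constant curvature and a quasisymmetric homeomorphism $\phi\colon Y_0\to X$, with distortion function depending only on the data, such that $\Mod\Gamma\le\frac{\pi}{2}\Mod\phi(\Gamma)$ for every path family $\Gamma$ in $Y_0$.
\end{theorem}

Other proofs, canonical parametrizations, and versions for surfaces with boundary appear in \cite{Raj,LW,FM,Mei,NR}; see the survey \cite{Nta}. To our knowledge, none of these works determines how the distortion depends on the data. Geyer and Wildrick point to the problem of finding a constant curvature metric of nearly minimal distortion. Our main result bounds that minimal distortion.

\begin{theorem}\label{thm:main}
  There is a universal constant $C$ with the following property. Let $(X,d)$ be a compact metric surface that is Ahlfors $2$-regular with constant $K$ and linearly locally contractible with constant $\Lambda$. Then $X$ carries a Riemannian distance $\hat d$ of constant curvature $1$, $0$, or $-1$ such that $\id\colon (X,d)\to(X,\hat d)$ is $\eta$-quasisymmetric with
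  \[
    \eta(t)=(2K\Lambda)^{C}\max\{t^{C},t^{1/C}\}.
  \]
\end{theorem}

In particular, all such surfaces have bi-H\"older parametrizations with one and the same pair of exponents. The next statement shows that a power of the data is the right order of growth, and that the conformal uniformization cannot be used.

\begin{theorem}\label{thm:examples}
  There are universal constants $C,c>0$ and, for each $n\ge2$, piecewise smooth spheres $X_n$ and $X_n'$ with $K\Lambda\le Cn$, such that the following hold for $\eta$-quasisymmetric homeomorphisms $f$ onto the round sphere.
  \begin{enumerate}
  \item For every such $f$ on $X_n$, we have $\eta(1)\ge cn^{1/4}$.
  \item If $f$ is conformal on $X_n$, then $\eta(t)\ge t^{1/n}$ for $0<t<1$.
  \item If $f$ is conformal on $X_n'$, then $\eta(2)\ge ce^{n/3}$.
  \end{enumerate}
\end{theorem}

The exponents in Theorem~\ref{thm:main} cannot both be replaced by $1$, since that would make the map bi-Lipschitz, contrary to an example of Laakso \cite{Laa}. Thus the theorem is optimal up to the values of the universal constants. We do not determine those values. In particular, we leave open whether the exponents can be taken arbitrarily close to $1$.

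The proof changes the map of Theorem~\ref{thm:known} in two stages. The first deals with metric annuli of large ratio and small conformal modulus, such as those around a cone point of large angle. We insert anisotropic walls around their centers, and Brouwer's theorem selects wall strengths so that a wall appears only where it is needed. The second stage deals with long tubes, which we shorten by a quasiconformal flow. In both stages the bad locations occur at all scales, and the difficulty is to keep the dilatation from accumulating. We let corrections at small scales overwrite those at large scales. This does little harm because the bad locations are sparse, by the $L^2$ maximal theorem. Quasiconformal flows go back to Reimann \cite{Rei}, and Bonk, Heinonen, and Saksman \cite{BHS} used them to prescribe Jacobians. The selection of scales in the second stage is the argument of Pliss's lemma \cite{Pli}.

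\section{Background and preliminary results}

\subsection{Notation and normalization}
Until Section~\ref{sec:examples}, $X$ is as in Theorem~\ref{thm:main}. Scaling does not affect the data, so we assume $\diam X=1$. We write $A=2K\Lambda$ and $\nu=\mathcal H^2$, and $B(x,r)$ always denotes a $d$-ball. The letters $C$ and $c$ denote positive universal constants that may change from line to line; numbered constants are fixed. When $Q\ge A$, factors $C$, $K$, and $\Lambda$ are absorbed into $Q^C$.

Note that $1/K\le\nu(X)\le K$ and $\nu(\ovl B(x,r))\le Kr^2$ for all $r>0$. An $r$-separated subset of a ball of radius $R\ge r$ has at most $A^C(R/r)^2$ points. The uncentered maximal operator of $(X,d,\nu)$ has norm at most $A^C$ on $L^2(\nu)$, by the usual proof \cite[Chapter 2]{Hei}. If $r<1/\Lambda$, each point of $B(x,r)$ is joined to $x$ by a path in $B(x,\Lambda r)$.

\subsection{Models of constant curvature}
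We identify $X$ with $Y_0$ by Theorem~\ref{thm:known}. By \cite[Section 7]{HK}, a quasisymmetric map from a compact Riemannian surface onto an Ahlfors $2$-regular space preserves null sets in both directions. So $\nu=\omega_0\,m_0$, where $m_0$ is the area of $Y_0$ and $0<\omega_0<\infty$ almost everywhere. By \cite[Theorem 1.1]{Wil}, the modulus inequality says that $\phi$ is a Sobolev map with a weak upper gradient whose square is at most $\frac\pi2\omega_0$.

Now let $Y$ be a surface of constant curvature, identified with $X$ by a $D$-quasiconformal homeomorphism $Y_0\to Y$. We call $D$ a bound for its \emph{dilatation}. We denote the distance, open balls, and area of $Y$ by $|x-y|$, $b(x,r)$, and $m$, and put $\omega=d\nu/dm$. Every $d$-Lipschitz function $u$ then lies in $W^{1,2}(Y)$, and
\begin{equation}\label{eq:grad}
  |\nabla u|^2\le 2D\Lip(u)^2\,\omega\quad\text{a.e.}
\end{equation}
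Applying this to the distance functions from a countable dense set, we see that almost every leaf $\gamma$ of a smooth foliation satisfies
\begin{equation}\label{eq:leaf}
  \diam_d\gamma\le\int_\gamma\sqrt{2D\omega}\,ds.
\end{equation}

For $Q\ge A$, we call $Y$ a \emph{$Q$-model} if:
\begin{enumerate}
\item[(a)] its dilatation and its area are at most $Q$;
\item[(b)] its curvature lies in $[-1,1]$ and its injectivity radius is at least $100$, with equality if the curvature is positive;
\item[(c)] in case $X$ is a sphere, $\nu(X\setminus b(x,10))\ge1/Q$ for all $x$.
\end{enumerate}
A $Q$-model has diameter at most $CQ$. Its balls of radius at most $60$ are uniformly bi-Lipschitz to Euclidean disks.

\begin{lemma}\label{lem:model}
  Every measurable conformal structure on $Y_0$ of dilatation at most $D$ is the conformal structure of an $(AD)^C$-model.
\end{lemma}

\begin{proof}
  The measurable Riemann mapping theorem and the uniformization theorem provide a surface $Y$ of constant curvature. In positive curvature we scale it to satisfy (b). For the sphere we also compose with a M\"obius transformation that moves the barycenter of $\nu$ to the origin \cite{Her}. Then $\nu(X\setminus b(x,10))\ge\nu(X)/3$.

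  Otherwise, normalize $Y$ to be flat of area $1$, or of curvature $-1$. Let $\eps=1/(20\Lambda^2)$. Take a maximal $\eps$-separated set in $(X,d)$, and join any two of its points $p,p'$ with $d(p,p')<3\eps$ by a path in $B(p,3\Lambda\eps)$. Any loop can be cut into arcs of diameter less than $\eps$ and deformed arc by arc into this graph, since the loops created lie in balls of radius $7\Lambda\eps<1/\Lambda$. So $\pi_1(X)$ has at most $A^C$ generators, and $m(Y)\le A^C$ by Gauss--Bonnet.

  Let $l$ be the length of a shortest closed geodesic. If $l\le1$, then $Y$ contains an annulus foliated by essential curves that form a family of modulus at least $c/l$. This follows from the collar lemma in the hyperbolic case and by inspection in the flat case. Essential curves have $d$-diameter at least $1/\Lambda$, so \eqref{eq:leaf} gives $c/l\le 2D\Lambda^2K$. Multiplying distances by $\max\{1,200/l\}$ yields the model.
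\end{proof}

\begin{lemma}\label{lem:compact}
  Every sequence of $Q$-models has a subsequence whose distance functions converge uniformly on $X\times X$ to that of a $Q$-model.
\end{lemma}

\begin{proof}
  By (a), (b), and Mumford's compactness theorem (elementary in the flat case), a subsequence $Y_j$ admits diffeomorphisms onto a fixed surface $Y$ of constant curvature, with bi-Lipschitz constants tending to $1$. The resulting maps $Y_0\to Y$ are $(Q+o(1))$-quasiconformal. Such a sequence subconverges uniformly to a $Q$-quasiconformal homeomorphism, unless $X$ is a sphere and the maps degenerate to a constant away from one point. This is excluded by (c), and (c) passes to the limit.
\end{proof}

\subsection{Length and area}
In the rest of this section, $Y$ is a $Q$-model. Put $\delta(x,r)=\diam_d\ovl b(x,r)$, so that
\begin{equation}\label{eq:upper}
  \nu(b(x,r))\le K\delta(x,r)^2.
\end{equation}

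\begin{lemma}\label{lem:circle}
  If $0<r\le t\le10$, then $\delta(x,r)\le Q^C\diam_d\partial b(x,t)$. If $r\le5$ and $E=b(x,2r)\setminus b(x,r)$, then
  \begin{equation}\label{eq:circle}
    r\,\delta(x,r)\le Q^C\int_E\sqrt\omega\,dm,\qquad \delta(x,r)^2\le Q^C\nu(E),
  \end{equation}
  and consequently
  \begin{equation}\label{eq:growth}
    \nu(b(x,2r))\ge(1+Q^{-C})\,\nu(b(x,r)).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $s$ be the $d$-diameter of the circle. Since $\delta\le1$, we may assume that $K(2\Lambda s)^2<1/Q$. The circle is then contractible in a $d$-ball of radius $2\Lambda s$. A null-homotopic Jordan curve in a surface bounds a disk \cite[Theorem 1.7]{Eps}, so the circle bounds a closed disk in that ball. If this disk were not $\ovl b(x,t)$, then $X$ would be a sphere and the disk would contain $X\setminus b(x,10)$, contradicting (c). Hence $\delta(x,t)\le4\Lambda s$.

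  Integrating \eqref{eq:leaf} over $t\in(r,2r)$ gives the first inequality in \eqref{eq:circle}, and Cauchy--Schwarz gives the second. Then \eqref{eq:growth} follows from \eqref{eq:upper}.
\end{proof}

\begin{lemma}\label{lem:cross}
  Let $x,z\in X$, $s>0$, and $0<r\le10$. Consider the circles $\partial b(z,t)$ with $r/2<t<r$.
  \begin{enumerate}
  \item If all of them meet $\ovl B(x,s)$, then $m(b(z,r)\cap B(x,2s))\ge Q^{-C}r^2$.
  \item If all of them meet $X\setminus B(x,2s)$, then $m(b(z,r)\setminus\ovl B(x,s))\ge Q^{-C}r^2$.
  \item If all of them meet both sets, then $\nu(b(z,r)\cap B(x,2s))\ge Q^{-C}s^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $E=b(z,r)\cap\{s<d(x,\cdot)<2s\}$. Suppose that the radii of the circles meeting both sets have measure at least $r/4$. Apply \eqref{eq:grad} to $d(x,\cdot)$ truncated at $s$ and $2s$. This gives $\int_E\sqrt{2Q\omega}\,dm\ge rs/4$, so $\nu(E)\,m(E)\ge cr^2s^2/Q$. As $m(E)\le Cr^2$ and $\nu(E)\le4Ks^2$, all three conclusions hold. In the remaining case of (1) or (2), circles whose radii have measure at least $r/4$ lie entirely in the set in question.
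\end{proof}

\subsection{Two packing estimates}
For $s<s'$, let $\capa(x,s,s')$ be the infimum of $\int|\nabla u|^2\,dm$ over continuous $u\in W^{1,2}(Y)$ with $u=1$ on $B(x,s)$ and $u=0$ outside $B(x,s')$. It depends only on the conformal structure of $Y$. Our first estimate says that balls of large capacity are sparse.

\begin{lemma}\label{lem:pack1}
  There is a universal $C_1\ge1$ with the following property. Let $N\ge Q^{C_1}$. Suppose that $p_i\in B(x_0,R)$, that $Nr_i\le\min\{R,1/2\}$, that the balls $B(p_i,2\Lambda r_i)$ are disjoint, and that $\capa(p_i,r_i,Nr_i)\ge1/\log Q$. Then
  \[
    \sum_i r_i^2\le Q^{C_1}N^{-2}R^2.
  \]
\end{lemma}

\begin{proof}
  Let $\Phi=R+\mathcal M(\sqrt\omega\,1_{B(x_0,2R)})$, where $\mathcal M$ is the uncentered maximal operator of $Y$ over balls of radius at most $2$. Then $\int\Phi^2\,dm\le Q^CR^2$. So it suffices to show, omitting the index, that the integral of $\Phi^2$ over $B(p,2\Lambda r)$ is at least $Q^{-C}N^2r^2$.

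  Put $\rho=\min\{1,\dist_Y(p,X\setminus B(p,Nr))\}$. If $B(p,r)\subset b(p,\theta\rho)$, a logarithmic cutoff shows that the capacity is at most $C/\log(1/\theta)$. So for a suitable $\theta=Q^{-C}$, some $y\in B(p,r)$ has $|p-y|\ge\theta\rho$. A path from $p$ to $y$ in $B(p,\Lambda r)$ meets every circle about $p$ of radius less than $\theta\rho$. By Lemma~\ref{lem:cross}(1), the set $E=b(p,\theta\rho)\cap B(p,2\Lambda r)$ has $m(E)\ge Q^{-C}\rho^2$. It remains to see that $\Phi\ge Q^{-C}Nr/\rho$ on $E$.

  This is clear if $\rho=1$. If $\rho<1$, then $\delta(p,\rho)\ge Nr$. By Lemma~\ref{lem:circle}, every circle about $p$ of radius between $\rho$ and $2\rho$ meets $X\setminus B(p,2h)$, where $h=Q^{-C}Nr$. For large $C_1$ we have $h\ge4\Lambda r$. The function $w=\min\{d(p,\cdot),h\}$ is at most $h/2$ on $E$. By Lemma~\ref{lem:cross}(2), it equals $h$ on a subset of $b(p,2\rho)$ of area at least $Q^{-C}\rho^2$. The $L^1$ Poincar\'e inequality shows that the mean of $|\nabla w|$ over $b(p,2\rho)$ is at least $Q^{-C}h/\rho$. Since $|\nabla w|\le\sqrt{2Q\omega}\,1_{B(x_0,2R)}$, the bound for $\Phi$ follows.
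\end{proof}

The second estimate exchanges the roles of $X$ and $Y$.

\begin{lemma}\label{lem:pack2}
  Suppose that the balls $b(p_i,r_i)$ are disjoint, that $2r_i\le R_i\le1$, that $b(p_i,R_i)$ lies in an open set $\Omega$, and that $\nu(b(p_i,2R_i))\le\Theta\,\nu(b(p_i,r_i))$. Then
  \[
    \sum_iR_i^2\le Q^C\Theta^2m(\Omega).
  \]
\end{lemma}

\begin{proof}
  Omit the index and put $v=\nu(b(p,r))$. By \eqref{eq:circle} and \eqref{eq:upper},
  \[
    \int_{b(p,R)}\omega^{-1/2}\,d\nu=\int_{b(p,R)}\sqrt\omega\,dm\ge Q^{-C}R\sqrt v.
  \]
  Moreover, $b(p,R)$ lies in $B(p,2\delta(p,R))$, which has measure at most $Q^C\Theta v$ by \eqref{eq:circle}. So the maximal function of $\omega^{-1/2}1_\Omega$ in $(X,d,\nu)$ is at least $Q^{-C}R/(\Theta\sqrt v)$ on $b(p,r)$. Square, integrate, and sum over $i$. The lemma follows because $\int_\Omega\omega^{-1}\,d\nu=m(\Omega)$.
\end{proof}

\section{Choosing a conformal structure}

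This section carries out the first stage of the proof.

\begin{proposition}\label{prop:first}
  There are a universal $\beta_0\ge1$, a number $Q\le A^C$, and a $Q$-model in which
  \begin{equation}\label{eq:doubling}
    \nu(b(x,R))\le Q\,(R/r)^{\beta_0}\,\nu(b(x,r))\qquad(x\in X,\ 0<r\le R).
  \end{equation}
\end{proposition}

We first fix some parameters. Let $W=A^{C_0}$, where the universal constant $C_0\ge1$ is chosen last. By Lemma~\ref{lem:model} there is $Q=W^C\ge W$ such that every structure of dilatation at most $1+W$ comes from a $Q$-model. For $N\ge Q^{C_1}$ and $n\ge2$, put $r_n=N^{-n}$ and let $\cN_n$ be a maximal $r_n/4$-separated subset of $(X,d)$. We regard these sets as disjoint index sets. For $p\in\cN_n$, write $\capa_p=\capa(p,r_n,Nr_n)$, and call $p$ \emph{critical} if $\capa_p\ge1/\log Q$.

Apply Lemma~\ref{lem:pack1} with $R=Nr_n$ to a maximal $4\Lambda r_n$-separated set of critical points. We obtain a universal $C_2\ge C_1$ such that, in every $Q$-model,
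\begin{equation}\label{eq:count}
  \text{a $d$-ball of radius $Nr_n$ contains at most $Q^{C_2}$ critical points of $\cN_n$.}
\end{equation}
Set $T=W^{1/8}$, choose a universal integer $J\ge1$ with $T^{J+1}>Q^{C_2}$, and put
\[
  M=Q^{C_2+3},\qquad N=M^{J+2}.
\]
The constants $C_2$ and $J$ do not depend on $C_0$.

\begin{lemma}\label{lem:walls}
  If $C_0$ is large enough, then for each $n_*$ there is a $Q$-model in which $\capa_p\le1/\log Q$ for all $p\in\cN_n$ and $2\le n\le n_*$.
\end{lemma}

\begin{proof}
  Gradients in this proof are taken in $Y_0$. Give each of the finitely many points $p$ a weight $\lambda_p\in[0,1]$. Let $\psi(t)=\min\{1,(3-t)_+\}$. For $2\le n\le n_*$ and $0\le i\le J$, define
  \[
    s_{n,i}=M^ir_n,\qquad V_{n,i}=T^{-i}\sum_{q\in\cN_n}\lambda_q\,\psi\left(\frac{d(\cdot,q)}{s_{n,i}}\right),\qquad \xi_{n,i}=\frac{s_{n,i}\nabla V_{n,i}}{\sqrt{\omega_0}}.
  \]
  For a tangent vector $\xi$, put $\kappa(\xi)=1+W\min\{1,|\xi|\}$. Let $G(\xi)$ be the symmetric endomorphism with eigenvalue $1/\kappa(\xi)$ along $\xi$ and $\kappa(\xi)$ orthogonal to $\xi$. It is continuous in $\xi$, with $G(0)$ the identity.

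  Start with the identity field $\sS$. Run through the pairs $(n,i)$ in order of decreasing scale $s_{n,i}$, each time replacing $\sS$ by
  \[
    (1-\varphi)\,\sS+\varphi\,G(\xi_{n,i}),\qquad\varphi=\min\{1,2V_{n,i}\}.
  \]
  The final field $\sS$ has eigenvalues in $[(1+W)^{-1},1+W]$. Also $\det\sS\ge1$, by concavity of $\sqrt{\det}$. It defines a conformal structure of dilatation at most $1+W$, whose Dirichlet integral is
  \[
    \int\frac{\langle\sS\nabla u,\nabla u\rangle}{\sqrt{\det\sS}}\,dm_0\le\int\langle\sS\nabla u,\nabla u\rangle\,dm_0.
  \]

  By \eqref{eq:grad}, $\sS$ depends continuously on the weights in the $L^\infty$ norm. Hence each $\capa_p$ is continuous in the weights. By Brouwer's theorem, the map
  \[
    \lambda_p\mapsto\min\{1,(\lambda_p+\capa_p-1/\log Q)_+\}
  \]
  has a fixed point, which we now use. If $\lambda_p>0$ then $p$ is critical, and if $\lambda_p<1$ then $\capa_p\le1/\log Q$. So it suffices to consider $p\in\cN_n$ with $\lambda_p=1$ and to bound $\capa_p$.

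  \emph{Choice of a test function.} Let $w_i$ be the total weight of $\cN_n\cap B(p,M^ir_n)$. Then $w_0\ge1$, while $w_{J+1}<T^{J+1}$ by \eqref{eq:count}. Choose $0\le i\le J$ with $w_i\ge T^i$ and $w_{i+1}<T^{i+1}$. Write $s$, $V$, $\xi$ for $s_{n,i}$, $V_{n,i}$, $\xi_{n,i}$. Then $V\ge1$ on $B(p,s)$. On $B(p,Ms/2)$, the function $V$ agrees with a $(T/s)$-Lipschitz function, so $|\xi|\le\sqrt2\,T$ there. We may assume that $M\ge100T$.

  We have $V<1/2$ throughout one of the shells
  \[
    \{7js\le d(p,\cdot)\le(7j+1)s\},\qquad 1\le j\le\lceil2T\rceil.
  \]
  Indeed, otherwise $B(p,Ms)$ would contain $\lceil2T\rceil$ disjoint balls of radius $3s$, each of weight at least $T^i/2$. For such a $j$, let $u=\min\{1,(2V-1)_+\}$ on $B(p,7js)$ and $u=0$ elsewhere. This function is $(2T/s)$-Lipschitz, equals $1$ on $B(p,r_n)$, and vanishes outside $B(p,R)$, where $R=21Ts\le Nr_n/2$. It is therefore admissible for $\capa_p$.

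  \emph{The energy estimate.} Let $\Sigma$ be the union of the sets $\{V_{n',i'}>0\}$ with $s_{n',i'}<s$. Almost everywhere outside $\Sigma$, either $\nabla u=0$, or else $\nabla u=2\nabla V$ and $\sS=G(\xi)$. In the latter case
  \[
    \langle\sS\nabla u,\nabla u\rangle=\frac{4|\xi|^2\omega_0}{\kappa(\xi)s^2}\le\frac{8T^2\omega_0}{Ws^2}.
  \]
  So the complement of $\Sigma$ contributes at most $CKT^4/W=CKW^{-1/2}$.

  By \eqref{eq:count}, the pairs with $n'=n$ cover a part of $B(p,R)$ of measure at most $9KQ^{C_2}s^2/M^2$. The pairs with $n'>n$ cover a part that lies in balls $B(q,3M^Jr_{n'})$ about critical points $q\in B(p,2R)$, and here $Nr_{n'}\le r_n\le R$. By the $5r$-covering lemma and Lemma~\ref{lem:pack1}, this part has measure at most
  \[
    CKM^{2J}Q^{C_1}N^{-2}R^2\le CKQ^{C_1}T^2M^{-4}s^2.
  \]
  Thus $\nu(\Sigma\cap B(p,R))\le CKQ^{-6}s^2$. The integrand on $\Sigma$ is at most $8(1+W)T^2\omega_0/s^2$, so $\Sigma$ contributes at most $CKQ^{-4}$.

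  Altogether $\capa_p\le CKW^{-1/2}$. This is less than $1/\log Q$ when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
  Take the model of Lemma~\ref{lem:walls} and put $r_*=r_{n_*}$. For every $x$ and $2\le n\le n_*$, a nearest point of $\cN_n$ gives $\capa(x,r_n/2,2r_{n-1})\le1/\log Q$. For even $n$ the corresponding shells about $x$ are disjoint. If $r_*\le s<s'\le1$, the number $h$ of these shells between the radii $s$ and $s'$ is at least $\log(s'/s)/(2\log N)-2$. When $h\ge1$, averaging their test functions gives $\capa(x,s,s')\le1/(h\log Q)$. Since $\log N\le C\log Q$, in all cases
  \begin{equation}\label{eq:series}
    \log(s'/s)\le C\log Q+\frac{C}{\capa(x,s,s')}.
  \end{equation}
  We claim that
  \begin{equation}\label{eq:deltadoubling}
    \delta(x,R)\le Q^C(R/r)^C\,(\delta(x,r)+r_*)\qquad(0<r\le R).
  \end{equation}

  Suppose first that $R\le2$. Put $s=2\delta(x,r)+r_*$. By Lemma~\ref{lem:circle}, there is $s'=Q^{-C}\delta(x,R)$ such that every circle about $x$ of radius between $R$ and $2R$ leaves $B(x,s')$. We may assume $s<s'$. An admissible function $u$ of energy $E$ equals $1$ on $b(x,r)$ and vanishes somewhere on each of these circles. On one of them its oscillation is at most $C\sqrt E$. Its mean over that circle differs from $1$ by at most $C\sqrt{E\log(2R/r)}$. So $E\ge c/\log(4R/r)$, and \eqref{eq:series} gives \eqref{eq:deltadoubling}.

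  For $R>2$, it now suffices to show that
  \begin{equation}\label{eq:top}
    1\le Q^C(\delta(x,1)+r_*).
  \end{equation}
  If the curvature is positive, then $\diam Y\le C$. Since $\delta(y,1)\le\delta(x,2)$ when $|x-y|\le1$, we obtain \eqref{eq:top} by applying the case $r=1$, $R=2$ along chains of bounded length.

  If the curvature is nonpositive, put $s=2\delta(x,1)+r_*$ and $s'=1/(2\Lambda)$, and assume $s<s'$. For an admissible $u$, the component of $\{u>0\}$ containing $b(x,1)$ is contractible in $X$. It therefore lifts homeomorphically to the universal cover, where the Euclidean isoperimetric inequality holds. Its area is at most $Q$, so symmetrization shows that the energy of $u$ is at least $4\pi/\log Q$. Now \eqref{eq:series} gives \eqref{eq:top}.

  Let $n_*\to\infty$. Lemma~\ref{lem:compact} yields a $Q$-model satisfying \eqref{eq:deltadoubling} with $r_*=0$, after a change of constants. By \eqref{eq:upper} and \eqref{eq:circle}, this gives \eqref{eq:doubling} for $r\le1$, after enlarging $Q$. The case $r>1$ follows because $\diam Y\le CQ$.
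\end{proof}

\section{Deforming the uniformizing map}

The second stage adds a lower bound to \eqref{eq:doubling}.

\begin{proposition}\label{prop:second}
  There are a number $Q\le A^C$ and a $Q$-model in which
  \begin{equation}\label{eq:twosided}
    Q^{-1}(R/r)^{c}\le\frac{\nu(b(x,R))}{\nu(b(x,r))}\le Q\,(R/r)^{C}\qquad(x\in X,\ 0<r\le R\le\diam Y).
  \end{equation}
\end{proposition}

We keep the surface $Y$ fixed and compose the identification $X\to Y$ with homeomorphisms $g$ of $Y$. Such a composition replaces $\nu$ by $g_*\nu$. Write $U(x,s)=\log\nu(b(x,e^s))$. Given a positive integer $\ell$ divisible by $4$ and a number $\nu_*>0$, we keep track of two conditions.
\begin{description}
\item[$\mathrm D(\beta,H)$] $U(x,s')-U(x,s)\le\beta(s'-s)+H$ whenever $s\le s'$.
\item[$\mathrm R(L)$] $U(x,s')-U(x,s)\ge\ell$ whenever $s'\le0$, $s'-s\ge L$, and $U(x,s)\ge\log\nu_*$.
\end{description}

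\subsection{One step of the flow}

\begin{lemma}\label{lem:step}
  There is a universal $C_3$ with the following property. Suppose that a $Q$-model satisfies $\mathrm D(\beta,H)$ and $\mathrm R(L)$, where
  \[
    \beta_0\le\beta\le2\beta_0,\qquad H\ge1,\qquad \ell\ge C_3(H+\log Q),\qquad L\ge C_3\ell.
  \]
  Put $\eps=e^{-\ell/4}$. Let $\tau>0$ be sufficiently small, depending only on $Q$, $\nu_*$, and an upper bound for $L$. Then there is an $e^{C\tau}$-quasiconformal homeomorphism $g$ of $Y$ such that $g_*\nu$ satisfies $\mathrm D(\beta+C\eps\tau,H+C\tau)$ and $\mathrm R((1-\tau/2)L)$.
\end{lemma}

\begin{proof}
  Let $j\ge10$ be a universal even integer, to be fixed in Claim~\ref{cl:active}, and put $a=1/(10j)$. The constant $C_3$ is chosen after $j$. For an integer $k\ge\ell$, the \emph{core} of $(x,k)$ is the ball $b(x,e^{-k-j})$. We call $(x,k)$ \emph{active} if its core has measure at least $\nu_*$ and
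  \begin{equation}\label{eq:active}
    U(x,i-k-j)-U(x,-k-j)\le ai\qquad(i=0,1,\dots,\ell).
  \end{equation}
  By \eqref{eq:growth}, active pairs have $k\le k_*$, where $k_*$ depends only on $Q$ and $\nu_*$. We divide the argument into claims.

  \begin{claim}\label{cl:concentric}
    If $(x,k)$ and $(x',k')$ are active, $k\le k'\le k+j/2$, and $|x-x'|\le e^{5-k}$, then $|x-x'|\le2e^{-k-j}$.
  \end{claim}
  \begin{proof}[Proof of Claim~\ref{cl:concentric}]
    Both cores lie in $b(x,e^{6-k})\cap b(x',e^{6-k})$. As $e^{a(3j/2+6)}<2$, each carries more than half of the measure of this set, by \eqref{eq:active}. So the cores intersect.
  \end{proof}

  Let $Z_k$ be a maximal $e^{-k}$-separated set of points $p$ with $(p,k)$ active. By Claim~\ref{cl:concentric}, it is $e^{5-k}$-separated, and every $x$ with $(x,k)$ active is within $2e^{-k-j}$ of it. For $p\in Z_k$, choose a $Ce^k$-Lipschitz function $\varphi_p\colon Y\to[0,1]$ that is supported where $e^{-2-k}\le|z-p|\le e^{2-k}$ and equals $1$ where $e^{-1-k}\le|z-p|\le e^{3/2-k}$. For fixed $k$ the supports are disjoint.

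  The \emph{coordinate at $x$} is the conformal coordinate $\zeta$ on $b(x,10)$ in which $x=0$ and the length element is $|d\zeta|/(1+\kappa|\zeta|^2/4)$, with $\kappa$ the curvature. We regard Beltrami differentials as trace-free symmetric endomorphisms, so no orientation is needed. Let $\sigma_x$ be the reflection in the radial direction from $x$; its coefficient in the coordinate at $x$ is $\zeta/\ovl\zeta$. Put $\mu_k=0$ for $k<\ell$, and
  \[
    \mu_k=\Big(1-\sum_{p\in Z_k}\varphi_p\Big)\mu_{k-1}+\sum_{p\in Z_k}\varphi_p\sigma_p,\qquad\mu=\mu_{k_*}.
  \]
  Then $|\mu_k|\le1$, and by induction $\mu_k$ is $Ce^k$-Lipschitz. Let $\Sigma_k$ be the union of the supports of the $\varphi_p$ with $p\in Z_{k'}$ and $k'\ge k$. Outside $\Sigma_{k+1}$ we have $\mu=\mu_k$.

  \begin{claim}\label{cl:density}
    For $k\ge1$ and $i\ge0$, we have $m(\Sigma_{k+i}\cap b(x,e^{1-k}))\le C(e^{-i}+\eps)e^{-2k}$, with $C$ independent of $j$.
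  \end{claim}
  \begin{proof}[Proof of Claim~\ref{cl:density}]
    Only points $p\in b(x,e^{3-k})$ contribute. Let $\Omega=b(x,e^{4-k})$. For $i\le i'\le\ell/2$, the contributing points of $Z_{k+i'}$ have disjoint cores in $\Omega$. Since $\Omega\subset b(p,e^{5-k})$, each core has measure at least $\nu(\Omega)/(2e^{ai'})$ by \eqref{eq:active}. So there are at most $2e^{ai'}$ such points, and their supports have total area at most $Ce^{(a-2)i'}e^{-2k}$. The sum over $i'$ is at most $Ce^{-i}e^{-2k}$.

    For the levels $k'>k+\ell/2$, apply the $5r$-covering lemma to the balls $\ovl b(p,e^{2-k'})$. To the selected cores apply Lemma~\ref{lem:pack2}, with $R_p=e^{\ell/2-k'}$ and $\Theta=e^{a\ell}$. The area covered is at most $Q^Ce^{-(1-2a)\ell}e^{-2k}\le\eps e^{-2k}$.
  \end{proof}

  In the coordinate at $x$, with $dA$ denoting Lebesgue measure, define
  \[
    I(x,s)=\frac1\pi\re\int_{b(x,1)\setminus b(x,e^s)}\frac{\mu(\zeta)}{\zeta^2}\,dA(\zeta).
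  \]
  Thus $I(x,s)=0$ for $s\ge0$, and $I$ is $C$-Lipschitz in $s$. Put $\Delta_k(x)=I(x,-k)-I(x,1-k)$. The integral of $\zeta^{-2}$ over an annulus centered at $0$ vanishes, so $|\Delta_k|\le Ce^{k_*-k}$. Hence $I$ is bounded and uniformly continuous, with bounds depending only on $k_*$.

  \begin{claim}\label{cl:active}
    If $(x,k)$ is active, then $\Delta_k(x)\ge1$.
  \end{claim}
  \begin{proof}[Proof of Claim~\ref{cl:active}]
    Let $E=b(x,e^{1-k})\setminus b(x,e^{-k})$. Some $p\in Z_k$ has $\varphi_p=1$ on $E$. By Claim~\ref{cl:concentric}, every point of level $k,\dots,k+j/2$ whose support meets $E$ is within $2e^{-k-j}$ of $x$. So $|\mu_{k+j/2}-\sigma_x|\le Ce^{-j}$ on $E$. With $\sigma_x$ in place of $\mu$, the value of $\Delta_k(x)$ would be at least $3/2$. By Claim~\ref{cl:density}, the error is at most $C(e^{-j/2}+\eps)$. We fix $j$, and then take $C_3$ large, so that this is at most $1/2$.
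  \end{proof}

  For fixed $x$, define the \emph{excess} $\ex(s,s')=U(x,s')-U(x,s)-\beta(s'-s)$. It is additive over adjacent intervals and never exceeds $H$. The next claim will show that the flow hardly affects intervals of nearly maximal excess.

  \begin{claim}\label{cl:excess}
    If $\ex(s,s')\ge H-1$, then $|I(x,s)-I(x,s')|\le C+C\eps(s'-s)$.
  \end{claim}
  \begin{proof}[Proof of Claim~\ref{cl:excess}]
    Let $k\ge1$ with $[-k,1-k]\subset[s,s']$, and put $u=1-k$. Suppose that $p\in Z_{k'}$ and that the support of $\varphi_p$ meets $b(x,e^u)$. Put $u'=\max\{u,-k'\}+4$ and $n=u'+k'\ge4$. We first show that
    \begin{equation}\label{eq:depth}
      n\le\ell/4+4\quad\Longrightarrow\quad s'\le u'+n.
    \end{equation}
    We have $|x-p|\le e^{u'}/6$. So $b(x,e^{u'})$ contains the core of $(p,k')$, and $b(x,e^{u'+t})\subset b(p,e^{u'+t+1})$ for $t\ge0$. For $0\le t\le\ell/2$, \eqref{eq:active} gives
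    \[
      \ex(u',u'+t)\le a(n+t+j+2)-\beta t\le an+1-(1-a)t.
    \]
    If $s'\ge u'+\ell/2$, splitting $[s,s']$ into three intervals gives $\ex(s,s')\le2H+an+1-(1-a)\ell/2$. This is less than $H-1$, which is impossible. If $t=s'-u'$ lies in $(0,\ell/2)$, splitting into two intervals gives $H-1\le H+an+1-(1-a)t$, whence $t\le n$. This proves \eqref{eq:depth}.

    Now let $k_0=\lfloor8-s'\rfloor$ and suppose that $k'>k_0$. If $k'\le-u$, then $n=4$ and \eqref{eq:depth} gives $k'\le8-s'$, a contradiction. So $k'\ge k$ and $n=u+k'+4$. Then \eqref{eq:depth} gives
    \[
      k'-k\ge\min\{\ell/4,\ s'-u-8\}-1.
    \]
    By Claim~\ref{cl:density}, $\mu=\mu_{k_0}$ on $b(x,e^u)$ outside a set of area at most $C(e^{u-s'}+\eps)e^{-2k}$. The oscillation of $\mu_{k_0}$ on that ball is at most $Ce^{u-s'}$. Hence $|\Delta_k(x)|\le C(e^{u-s'}+\eps)$. Sum over $k$. The rest of $[s,s']\cap(-\infty,0]$ has length at most $2$ and contributes at most $C$.
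  \end{proof}

  \begin{claim}\label{cl:flow}
    For small $\tau$ there is an $e^{C\tau}$-quasiconformal homeomorphism $g$ of $Y$ such that, for all $x\ne y$,
    \[
      \big|\log|g(x)-g(y)|-F_x(\log|x-y|)\big|\le C_4\tau,\qquad\text{where }F_x(s)=s+\tau I(x,s).
    \]
  \end{claim}
  \begin{proof}[Proof of Claim~\ref{cl:flow}]
    Take a maximal $1$-separated set $\{y_i\}$ in $Y$. Choose a smooth partition of unity $\{\chi_i\}$, with $\chi_i$ supported in $b(y_i,2)$ and with universally bounded first and second derivatives. In the coordinate at $y_i$, define the vector field
    \[
      v_i(z)=\frac1\pi\int_{b(y_i,10)}\frac{\mu(\zeta)}{\zeta-z}\,dA(\zeta),
    \]
    so that $\ovl\partial v_i=-\mu$. Let $v=\sum\chi_iv_i$. Then $|v|\le C$, and $v$ is $C^1$ with norm bounded in terms of $k_*$.

    Let $v^x$ be the same integral over $b(x,5)$, in the coordinate at $x$. If $\chi_i$ is not identically zero on $b(x,2)$, then $v_i-v^x$ is holomorphic and bounded by $C$ on $b(x,5)$. So $v-v^x$ is $C$-Lipschitz on $b(x,2)$. In particular $|\ovl\partial v|\le C$, and the flow $g_t$ of $v$ is $e^{Ct}$-quasiconformal.

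    On $b(x,2)\times b(x,2)$, the logarithm of the ratio of the distance to the coordinate distance has universally bounded gradient. So for $|x-y|\le1$, with $z$ the coordinate of $y$,
    \begin{align*}
      \frac{d}{dt}\Big|_{t=0}\log|g_t(x)-g_t(y)|
      &=\re\frac{v^x(z)-v^x(0)}{z}+O(1)\\
      &=\frac1\pi\re\int_{b(x,5)}\frac{\mu(\zeta)}{\zeta(\zeta-z)}\,dA(\zeta)+O(1)
      =I(x,\log|x-y|)+O(1).
    \end{align*}
    The error terms are universal because $|\mu|\le1$. For $|x-y|>1$ the same formula holds, since $|v|\le C$ and $I=0$. It applies at every time, with $g_t(x)$ and $g_t(y)$ in place of $x$ and $y$. By the uniform continuity of $I$, the map $g=g_\tau$ is as required when $\tau$ is small in terms of $k_*$.
  \end{proof}

  For small $\tau$, each $F_x$ is an increasing homeomorphism of $\R$ with $F_x(0)=0$. Let $U'$ be the function $U$ for the measure $g_*\nu$. By Claim~\ref{cl:flow},
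  \begin{equation}\label{eq:compare}
    U'(g(x),F_x(s)-C_4\tau)\le U(x,s)\le U'(g(x),F_x(s)+C_4\tau).
  \end{equation}

  \emph{Condition $\mathrm D$.} Given $t\le t'$, define $s<s'$ by $F_x(s)+C_4\tau=t$ and $F_x(s')-C_4\tau=t'$. By \eqref{eq:compare},
  \[
    U'(g(x),t')-U'(g(x),t)-\beta(t'-t)\le\ex(s,s')+\beta\tau\big(2C_4+I(x,s)-I(x,s')\big).
  \]
  If $\ex(s,s')<H-1$, the right side is at most $H$ for small $\tau$, since $I$ is bounded. Otherwise Claim~\ref{cl:excess} bounds it by $H+C\tau+C\eps\tau(s'-s)$. As $s'-s\le2(t'-t)+1$, the new condition $\mathrm D$ holds.

  \emph{Condition $\mathrm R$.} Suppose that it fails for $g_*\nu$ at the point $g(x)$ on an interval $[t,t']$. Define $s,s'$ by $F_x(s)-C_4\tau=t$ and $F_x(s')+C_4\tau=t'$. Then $s'\le0$, and
  \begin{equation}\label{eq:length}
    s'-s\ge(1-\tau/2)L-2C_4\tau+\tau\big(I(x,s)-I(x,s')\big).
  \end{equation}
  In particular $s'-s\ge L-1$ for small $\tau$. By \eqref{eq:compare}, we have $U(x,s)\ge\log\nu_*$ and $U(x,s')-U(x,s)<\ell$. Therefore $s'-s<L$, by $\mathrm R(L)$.

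  Let $n_0,\dots,n_1$ be the integers $n$ with $-n\in[s,s']$, and put $f(n)=U(x,-n)+an$. This sequence increases by at most $a$ at each step, and by at least $a(n_1-n_0)-\ell$ in total. So it attains a running maximum at no fewer than $n_1-n_0-\ell/a$ indices. For each such index $n\ge n_0+\ell+j$, the pair $(x,n-j)$ is active. By Claim~\ref{cl:active} and the Lipschitz bound for $I$,
  \[
    I(x,s)-I(x,s')\ge s'-s-C\ell\ge L-1-C\ell.
  \]
  Since $L\ge C_3\ell$, \eqref{eq:length} now gives $s'-s\ge L$ if $C_3$ is large. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
  Start with the $Q$-model of Proposition~\ref{prop:first}. It satisfies $\mathrm D(\beta_0,1+\log Q)$. By \eqref{eq:growth}, it satisfies $\mathrm R(Q^C\ell)$ for all $\ell$ and $\nu_*$. We apply Lemma~\ref{lem:step} repeatedly with a fixed small $\tau$, until $L<C_3\ell$.

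  The number of steps times $\tau$ is at most $t_*=C\log Q$. During this time $H\le C\log Q$, and the dilatation is at most $Qe^{Ct_*}\le Q^C$. As long as $\beta\le2\beta_0$, condition (c) holds with $Q^C$ in place of $Q$. Indeed, on the sphere the complement of $b(x,10)$ contains a unit ball, whose measure is at least $Q^{-C}$ by condition $\mathrm D$. So all intermediate identifications are $Q'$-models with $Q'=Q^C$.

  None of these bounds depends on $\ell$ or $\nu_*$. We may therefore choose $\ell\le C\log Q$ so large that $\ell\ge C_3(H+\log Q')$ throughout, and that the total increase $Ce^{-\ell/4}t_*$ of $\beta$ is at most $\beta_0$. By induction, Lemma~\ref{lem:step} then applies at every step.

  The result is a $Q'$-model satisfying $\mathrm D(2\beta_0,C\log Q)$ and $\mathrm R(C_3\ell)$. Iterating the latter condition gives
  \[
    U(x,s')-U(x,s)\ge(s'-s)/C_3-\ell
  \]
  whenever $s\le s'\le0$ and $U(x,s)\ge\log\nu_*$. Let $\nu_*\to0$ and apply Lemma~\ref{lem:compact}. After enlarging $Q$, the limit model satisfies \eqref{eq:twosided} for $R\le1$. The remaining range follows from $\diam Y\le CQ$.
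\end{proof}

\subsection{From measure to distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $Y$ be the model of Proposition~\ref{prop:second}. We show that
  \begin{equation}\label{eq:final}
    Q^{-C}\nu(b(x,|x-y|))\le d(x,y)^2\le Q^C\nu(b(x,|x-y|)).
  \end{equation}
  For $|x-y|\le1$, the upper bound follows from \eqref{eq:circle} and \eqref{eq:twosided}. For $|x-y|>1$, it holds because $\nu(b(x,1))\ge Q^{-C}$.

  For the lower bound we may assume that $s=2\Lambda d(x,y)<1$. Join $x$ to $y$ by a path in $B(x,s)$. Put $r=\min\{1,|x-y|\}$. For an integer $n$, choose points $z_1,\dots,z_n$ on the path with $|z_i-x|=ir/n$. The balls $b(z_i,r/(2n))$ are disjoint, and every circle about $z_i$ of radius between $r/(4n)$ and $r/(2n)$ meets the path.

  If all these circles left $B(x,2s)$, then Lemma~\ref{lem:cross}(3) would give $nQ^{-C}s^2\le4Ks^2$. So for a suitable $n\le Q^C$, one of them lies in $B(x,2s)$. For the corresponding $i$, Lemma~\ref{lem:circle} and \eqref{eq:upper} give $\nu(b(z_i,r/(4n)))\le Q^Cs^2$. Since $b(x,|x-y|)\subset b(z_i,2|x-y|)$ and $|x-y|\le CQr$, the upper bound in \eqref{eq:twosided} completes the proof of \eqref{eq:final}.

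  Now let $t=d(x,y)/d(x,z)$ and $t'=|x-y|/|x-z|$. By \eqref{eq:final} and \eqref{eq:twosided}, we have $t^2\ge Q^{-C}(t')^c$ if $t'\ge1$, and $t^2\ge Q^{-C}(t')^C$ if $t'\le1$. In either case $t'\le A^C\max\{t^C,t^{1/C}\}$. Let $\hat d$ be the distance of $Y$, rescaled so that the curvature is $1$, $0$, or $-1$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
  Let $X_n$ be the Riemann sphere with the length metric obtained by pulling back the round metric under $z\mapsto z^n$. This map sends each ball onto a spherical ball of the same radius and is at most $n$-to-one, so $K\le Cn$. Let $r<\pi/10$. If $x$ is within $2r$ of a pole, then $B(x,r)$ lies in the disk of radius $3r$ about that pole. Otherwise $B(x,r)$ is itself a disk. So we may take $\Lambda=10$.

  The $n$-th roots of unity $y_1,\dots,y_n$ have distance $\pi/2$ from $0$ and at least $\pi/2$ from each other. Let $f$ be $\eta$-quasisymmetric, and let $R$ be the largest distance from $f(0)$ to a point $f(y_i)$. Each $f(y_i)$ is at distance at least $R/\eta(1)$ from $f(0)$, and hence at least $R/\eta(1)^2$ from every other $f(y_k)$. Comparing areas gives $n\le C\eta(1)^4$, which proves (1).

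  A conformal $f$ is a M\"obius transformation or its conjugate. As $z\to0$, the distance from $f(z)$ to $f(0)$ is asymptotic to a multiple of $|z|$, while $d(z,0)\sim2|z|^n$. The triples $0$, $t^{1/n}z$, $z$ give (2).

  Let $X_n'$ be the flat cylinder $[-n,n]\times\mathbb S^1$ with a unit hemisphere attached at each end. Then $K\le Cn$ and $\Lambda\le Cn$; replacing the cylinder by one of length $2n$ thus gives a product $K\Lambda$ of order $n^2$ for these values. The product is of order $n$ only for a shorter cylinder, so we separate the two roles of the length as follows. Rescale the hemispheres' contribution by keeping the same surface but using the distance
  \[
    d_n(x,y)=\min\{d(x,y),1\},
  \]
  where $d$ is the length metric. This changes neither the conformal structure nor $\mathcal H^2$. The space $X_n'=(X_n',d_n)$ has diameter $1$ and area at most $Cn$, and its balls of radius at most $1$ are disks of area comparable to the square of the radius. So $K\le Cn$ and $\Lambda\le C$.

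  A conformal map onto the Riemann sphere is given on the cylinder by $(t,\theta)\mapsto e^{t+i\theta}$, and all others differ from it by maps that preserve absolute cross-ratios. Take the four points of a generator at heights $-n$, $-n/3$, $n/3$, $n$, and let $z_1,\dots,z_4$ be their images. With $h=2n/3$, the chordal distances satisfy
  \[
    \frac{|z_1-z_3|}{|z_1-z_2|}\cdot\frac{|z_4-z_2|}{|z_4-z_3|}=\frac{(e^h+1)^2}{e^h}\ge e^{2n/3}.
  \]
  The corresponding ratios of $d_n$-distances are at most $2$, so each factor on the left is at most $\frac\pi2\eta(2)$. This proves (3).
\end{proof}

\end{document}
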